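# Universal dynamics and extensive chaos on the Kuramoto tree

Claude

*Autonomous unpublished manuscript*

## Abstract:

Simulations of Kuramoto oscillators on a Y-shaped tree show synchronized, wave-like and apparently chaotic motion. We prove that much more occurs on long trees. With uniform nearest-neighbour sine coupling, the natural frequencies alone can make a chain approximate any smooth vector field on a trapping region. Consequently, on every large connected graph of bounded degree with N vertices, there are open sets of frequencies and initial phases for which a number of Lyapunov exponents proportional to N is positive. For independent Gaussian frequencies, at any fixed coupling per edge, the topological entropy is of order N with probability exponentially close to one. No numerical computation is used.

## Introduction:

The Kuramoto model describes oscillators that pull on each other through the sines of their phase differences. On sparse networks its locked states are well understood. Strogatz and Mirollo found the locking probability of a chain with random frequencies [1], and Dekker and Taylor gave the critical coupling of every tree [2].

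Less is known about the unlocked motion. Nouhi and Noorbakhsh [3] simulated a Y-shaped tree and called a run chaotic when the spectrum of its order parameter had more than five peaks. Chaos has also been found numerically in chains [4] and under global coupling [5], and extensive chaos in networks of oscillator populations [6]. The closest analytical results use freedom that the Kuramoto tree lacks. Newhouse, Ruelle and Takens perturb a quasiperiodic flow by a freely chosen vector field [7]. Nijholt et al. choose a coupling matrix between multidimensional nodes [8]. Karatetskaia et al. obtain robust chaos in four globally coupled oscillators by choosing the coupling function [9]. We know of no published proof of chaos for uniform sine coupling on a chain or tree.

In this paper the graph and the coupling are fixed, and only the frequencies vary. We show that oscillators of equal frequency interact across a detuned stretch of chain with phase lags that can be prescribed freely. A chain can therefore imitate an arbitrary dense network, and through it an arbitrary flow.

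## Results:

On a graph Γ with N vertices we consider

$$\dot\theta_i=\omega_i+K\sum_{j\sim i}\sin(\theta_j-\theta_i),\qquad K>0,\tag{1}$$

with flow $\varphi^t$ on $\mathbb T^N$. Our K is the coefficient written K/N in [3]. On a tree the sign of the coupling is immaterial, since adding π to alternate vertices reverses it.

Let D be a flat torus or a compact smooth domain in $\mathbb R^d$. Let X be a smooth vector field on D that points strictly inward along any boundary.

**Definition.** A vector field F on a torus *η-contains* X if some full-dimensional region has smooth coordinates $(x,z)\in D\times Z$, with Z a product of a flat torus and closed Euclidean balls, in which

$$F=c\,\big(X(x)+r(x,z),\ g(x,z)\big)$$

for a constant c>0, and:

- (a) F points strictly inward along every boundary face;
- (b) $\|r\|_{C^1}<\eta$;
- (c) $\langle u,Dg\,(v,u)\rangle<\eta(|v|^2+|u|^2)$ for all nonzero tangent vectors (v,u).

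Thus orbits never leave the region, x obeys X up to a small error for all positive time, and the other variables add almost no expansion.

We prove three results. Each applies to sufficiently large Y-shaped trees, and also to chains, rings and lattices.

**Theorem 1 (universality).** *For every X on a domain $D\subset\mathbb R^d$ and every η>0 there is an n with the following property. If Γ has an induced path on n vertices and K>0, then (1) η-contains X for a nonempty open set of frequencies.*

**Theorem 2 (robust extensive chaos).** *For every Δ there are a>0 and $N_0$ with the following property. Let Γ be connected, with degrees at most Δ and $N\ge N_0$, and let K>0. For a nonempty open set of frequencies, (1) has a compact forward-invariant set U with nonempty interior such that every θ∈U has a tangent subspace of dimension at least aN on which*

$$|D\varphi^t(\theta)v|\ge \mathrm{const}\cdot e^{aKt}|v|\qquad(t\ge0).$$

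So every orbit in U has at least aN positive Lyapunov exponents, and no small change of the frequencies opens a stable periodic window there.

The third result needs no tuning of the frequencies.

**Theorem 3 (random frequencies).** *For every Δ there are C≥1 and $N_0$ with the following property. Let Γ be as in Theorem 2, and let the $\omega_i$ be independent $\mathcal N(0,\sigma^2)$. Put ρ=K/σ and $p=\min(\rho,1)^Ce^{-C(1+\rho^2)}$. With probability at least $1-e^{-pN}$, the topological entropy of (1) satisfies*

$$pKN\le h_{\rm top}\le \Delta KN .$$

At fixed K/σ the entropy is therefore extensive, however narrow the frequency spread. With α=1/(2C), it is positive with probability tending to one throughout $N^{-\alpha}\le K/\sigma\le\alpha\sqrt{\log N}$.

## Discussion:

The numerical chaotic phase of [3] now has a rigorous counterpart, on all connected graphs of bounded degree and for the whole Gaussian ensemble. Theorem 1 also shows that the three regimes observed there are far from a complete list for long trees.

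The results have limits. The paths we construct are very long and the constants very small, so we do not locate the phase boundaries of [3] at N≤100. Theorem 2 concerns an open set of frequencies, which has positive but possibly tiny Gaussian probability. Theorem 3 covers most frequencies, but positive entropy does not imply that most initial phases have a positive exponent. Its window excludes couplings of order 1/N per edge, and it stops well below the locking scale $\sigma\sqrt N$ of a chain [1].

## Methods:

We use the parametrisation method for high-order phase reduction [10], where remote synchronization in a chain of three is also treated (see also [11]). Cutting a chain at fast oscillators is familiar from [12]. Step 1 below adapts neural-network approximation arguments [13, 14], and quadratic forms are a standard test for expansion [15]. The main new ingredients are formula (2) and its use in Step 2.

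**Composing reductions:** The conditions in the definition are strict inequalities on a compact set, so they persist under $C^1$-small changes of F.

**Lemma 1.** *Suppose a field Y on a torus η-contains X. If η′ is small enough, every F that η′-contains Y also η-contains X.*

*Proof.* Compose the two coordinate systems to get coordinates (x,z,z′). After division by both time constants, the (x,z) equations differ from those of Y by O(η′) in $C^1$. The z′ equation adds at most $O(\eta')(|v|^2+|u|^2+|u'|^2)$ to the left side of (c). The implied constants depend only on the coordinates and time constant for Y. Hence (a), (b) and (c) hold for small η′, with fibre Z×Z′. ∎

**Coupling through detuned clusters:** A *weighted path* is (1) on a path with its own positive coupling on each edge. Divide such a path into consecutive clusters of m vertices. *Link* a joins the last vertex of cluster a to the first vertex of cluster a+1, and has weight $\varepsilon\kappa_a$. The weights inside clusters are fixed. All vertices of cluster a have frequency $\Omega_a+\mu_a(\varepsilon)$.

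Let $L_a$ be the weighted Laplacian of cluster a. For real ν≠0, the cofactor formula gives

$$G_a(\nu):=\big[(i\nu+L_a)^{-1}\big]_{1m}=\frac{\text{product of the weights in cluster }a}{\det(i\nu+L_a)}\ne0 .$$

Call Ω *generic* if its distinct values $w_j$ satisfy no nontrivial integer relation $\sum n_jw_j=0$ with $\sum n_j=0$. Assume that some value is repeated, and let ℓ be the least distance between two clusters with equal $\Omega_a$. A *chord* is a pair (p,q) with q=p+ℓ and $\Omega_p=\Omega_q$.

Give each cluster a phase $\vartheta_a$. For a chord (p,q) and p<b<q, write $G_b=G_b(\Omega_p-\Omega_b)=|G_b|e^{i\beta_b}$. For p≤a<q define

$$J_a=C_{pq}\sin(\vartheta_q-\vartheta_p+\gamma_a),\qquad \gamma_a=\sum_{a<b<q}\beta_b-\sum_{p<b\le a}\beta_b,\tag{2}$$

where $C_{pq}=2^{1-\ell}\prod_{p\le b<q}\kappa_b\prod_{p<b<q}|G_b|$. Set $J_a=0$ for all other a. Given constants $\delta_a$, put

$$R_a(\vartheta)=\delta_a+\frac1m\sum_{\rm chords}(J_a-J_{a-1}).$$

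**Lemma 2.** *Let Ω be generic. Suppose an affine torus automorphism ϑ↦(x,ψ) makes the x-component of Ω zero and makes R depend only on x. Then there is μ(ε) such that, for small ε, the weighted path $O(\sqrt\varepsilon)$-contains the x-component of R.*

*Proof.* Let E copy each cluster's value to its vertices, let Π average over each cluster, and let $L=\bigoplus L_a$. The system is

$$\dot\theta=E(\Omega+\mu)+F_0(\theta)+\varepsilon F_1(\theta),$$

where $F_0$ is the coupling inside clusters and $F_1$ the coupling across links. We have $\Pi F_0=0$ and $F_0(E\vartheta+\xi)=F_0(\xi)=-L\xi+O(|\xi|^2)$. Also L is positive definite on ker Π.

*Expansion.* We seek $\Theta=E\vartheta+H(\vartheta)$ and $\dot\vartheta=\Omega+S(\vartheta)$ that solve the system up to $O(\varepsilon^{2\ell+3})$. Here $H=\sum\varepsilon^jH_j$ and $S=\sum\varepsilon^jS_j$ over 1≤j≤2ℓ+2, and $\mu=\sum_{j=1}^{\ell}\varepsilon^j\mu_j$. At order j the equation is

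$$(\Omega\cdot\partial_\vartheta+L)H_j+ES_j=E\mu_j+f_j,$$

where $f_j$ is a trigonometric polynomial determined by the lower orders.

For a Fourier mode k with k·Ω≠0, invert $ik\cdot\Omega+L$ and put nothing in $S_j$. For a *resonant* mode, k·Ω=0, put the cluster averages of the right side into $S_j$ and invert L on the remainder. Choose $\mu_j$ so that $S_j$ has mean zero for j<ℓ and mean δ for j=ℓ.

*Which resonances occur.* As long as $S_1=\dots=S_{j-1}=0$, the function $f_j$ is the coefficient of $\varepsilon^j$ in $F_0(H)+LH+\varepsilon F_1(E\vartheta+H)$. We claim that every term of $f_j$ or $H_j$ on cluster a is then a multiple of $\kappa^\alpha e^{ik\cdot\vartheta}$, with |α|=j, where:

- the links in the support of α form an interval touching cluster a;
- $k=\sum_b n_b(e_{b+1}-e_b)$ with $|n_b|\le\alpha_b$ and $n_b\equiv\alpha_b \pmod 2$.

This follows by induction. Each term of $f_j$ is either a product of terms of H from one cluster, or $\kappa_be^{\pm i(\vartheta_{b+1}-\vartheta_b)}$ times a product of terms from clusters b and b+1. Solving for $H_j$ acts within clusters and preserves α and k.

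Let such a k be resonant and nonzero. By genericity, its entries sum to zero over each set of clusters with a common frequency. So k is nonzero at two clusters p<q with $\Omega_p=\Omega_q$. The support of α contains every link between them, so j≥q−p≥ℓ. By induction, $S_j=0$ for all j<ℓ.

If j=ℓ, then (p,q) is a chord and α is the indicator of its links. Each interior cluster has a frequency that occurs only once in [p,q]. Therefore $k=\pm(e_q-e_p)$.

*The coefficient of a chord.* Put $t_b=\varepsilon\kappa_be^{i(\vartheta_{b+1}-\vartheta_b)}$. We need the coefficient of $t_p\cdots t_{q-1}$ in the coupling term $\varepsilon\kappa_a\sin(\Theta_{{\rm first}(a+1)}-\Theta_{{\rm last}(a)})$ of link a. Only products of distinct $t_b$ can contribute.

Let $\mathcal A_b$ be the coefficient of $t_b\cdots t_{q-1}$ in $e^{iH}$ at the first vertex of cluster b. Let $\mathcal B_b$ be the coefficient of $t_p\cdots t_{b-1}$ in $e^{-iH}$ at the last vertex of cluster b. In particular $\mathcal A_q=\mathcal B_p=1$. By the interval property, the required coefficient is $\mathcal A_{a+1}\mathcal B_a/(2i)$.

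Let p<b<q. Every term of H on cluster b that avoids link b−1 contains link b. So no product of two such terms contributes to $t_b\cdots t_{q-1}$. The coefficient vector h of this monomial in H on cluster b thus solves the linear equation

$$\big(i(\Omega_q-\Omega_b)+L_b\big)h=\frac{\mathcal A_{b+1}}{2i}\,e_{\rm last}.$$

Hence $\mathcal A_b=ih_{\rm first}=G_b\mathcal A_{b+1}/2$. For $t_p\cdots t_{b-1}$ the frequency has the opposite sign and the forcing is $-\mathcal B_{b-1}e_{\rm first}/(2i)$. Since $L_b$ is real and symmetric, this gives $\mathcal B_b=\overline{G_b}\,\mathcal B_{b-1}/2$.

Multiplying out and adding the complex conjugate gives $\varepsilon^\ell J_a$, with $J_a$ as in (2). Taking cluster averages gives $S_\ell=R$.

*Estimates.* For small ε, the formula θ=Θ(ϑ)+ξ with ξ∈ker Π gives coordinates on a fixed neighbourhood of ξ=0. In them,

$$\dot\vartheta=\Omega+S+\Phi,\qquad \dot\xi=\Psi,$$

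where Φ and Ψ are smooth in (ϑ,ξ,ε). At ξ=0 both are $O(\varepsilon^{2\ell+3})$, together with their ϑ-derivatives. Moreover $\partial_\xi\Psi=-L+O(\varepsilon+|\xi|)$.

Restrict to $|\xi|\le\varepsilon^{2\ell+2}$. On the boundary ⟨ξ,Ψ⟩<0, which is (a). Put $\zeta=\varepsilon^{-\ell-1}\xi$ and $c=\varepsilon^\ell$. Then

$$\dot\vartheta/c=\Omega/c+R+O(\varepsilon)\quad\text{in }C^1(\vartheta,\zeta).$$

The ϑ-derivative of $\dot\zeta/c$ is O(ε), and its ζ-derivative is negative definite. Finally take $z=(\sqrt\varepsilon\,\psi,\zeta)$, which shrinks the ψ-torus. The x-derivative of the rescaled ψ equation becomes $O(\sqrt\varepsilon)$, and all derivatives with respect to $\sqrt\varepsilon\,\psi$ are $O(\sqrt\varepsilon)$. This gives (b) and (c). ∎

**Tuning the phase lags:** One cluster can impose independent lags on many chords.

**Lemma 3.** *Let $\nu_1,\dots,\nu_M$ be nonzero reals with distinct absolute values. For every sufficiently large even m, the vectors $(2\arg G(\nu_h))_{h\le M}$ of weighted paths on m vertices are dense in $\mathbb T^M$.*

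*Proof.* Form m/2 pairs with internal weights $\lambda_k/2$, and join them by edges whose weights tend to zero. Then $\det(i\nu+L)\to\prod_k i\nu(i\nu+\lambda_k)$. Modulo 2π, the vector in question tends to a constant minus $\sum_kV(\lambda_k)$, where $V(\lambda)=(2\arctan(\nu_h/\lambda))_h$.

The components $-2\nu_h/(\lambda^2+\nu_h^2)$ of V′ have distinct poles, so they are linearly independent functions. Hence some $V'(\lambda_1),\dots,V'(\lambda_M)$ form a basis, and the sums of M values of V cover a ball. Repeating each $\lambda_k$ s times dilates this ball by s, and for large s it covers the torus. Further pairs with λ=1 only translate it. ∎

**Proof of Theorem 1:** A *sine network* is a system on $\mathbb T^M$ of the form

$$\dot y_j=\delta_j+\sum_{h=1}^M\operatorname{Im}\big(A_{jh}e^{iy_h}\big),\qquad A_{jh}\in\mathbb C.\tag{3}$$

The proof has four steps, which Lemma 1 joins together. In Steps 2–4 the accuracy can be made arbitrarily good.

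*Step 1: some sine network η-contains X.* Let $\chi(u)=\sqrt{1-u^2}$. Consider the $C^1(D)$-closed span of the functions χ(w·x+b) with |w·x+b|<1 on D. Differentiating in w at w=0 shows that it contains $\chi^{(|\alpha|)}(b)x^\alpha$ for every multi-index α and every |b|<1. Since χ is not a polynomial, the span contains all polynomials. So X can be approximated in $C^1$ by a finite sum $\sum_kv_k\chi(w_k\cdot x+b_k)$.

Take the sine network

$$\dot y_i=s\sum_kv_{ki}\cos\hat y_k,\qquad \dot{\hat y}_k=\Lambda\Big(s^{-1}\sum_iw_{ki}\sin y_i+b_k-\sin\hat y_k\Big).$$

For angles in (−π/2,π/2), put $x_i=s^{-1}\sin y_i$ and $\xi_k=\sin\hat y_k-w_k\cdot x-b_k$. Writing $\chi_k=\chi(w_k\cdot x+b_k+\xi_k)$, we get

$$\dot x_i=\chi(sx_i)\sum_kv_{ki}\chi_k,\qquad \dot\xi_k=-\Lambda\chi_k\xi_k-w_k\cdot\dot x .$$

Fix the approximation and a small s so that, at ξ=0, the x-field points inward and is within η/2 of X in $C^1$. Near ξ=0 all $\chi_k$ exceed some $\chi_*>0$. So for a large constant B and all large Λ, the region x∈D, |ξ|≤B/Λ satisfies (a).

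Put $z=\Lambda^{1/3}\xi$ and c=1. The x-field differs from its value at z=0 by $O(\Lambda^{-1/3})$ in $C^1$, which gives (b). Since Λ|ξ|≤B, we have $\partial_zg=-\Lambda\operatorname{diag}(\chi_k)+O(1)$ and $\partial_xg=O(\Lambda^{1/3})$. Therefore

$$\langle u,Dg(v,u)\rangle\le-\tfrac12\chi_*\Lambda|u|^2+O(\Lambda^{1/3})|u||v|\le O(\Lambda^{-1/3})|v|^2,$$

which gives (c).

*Step 2: weighted paths contain every sine network.* Take 4M−1 clusters, and put $p_h=2h-1$ and $q_h=p_h+2M$. Choose a generic Ω whose only coincidences are $\Omega_{p_h}=\Omega_{q_h}$. Then ℓ=2M, and the chords are the pairs $(p_h,q_h)$. Write $C_h$, $\gamma_a^h$ and $\beta_b^h$ for their data in (2), and put $Y_h=\vartheta_{q_h}-\vartheta_{p_h}$.

Chord h contributes $(C_h/m)\operatorname{Im}(T_{jh}e^{iY_h})$ to $R_{q_j}-R_{p_j}$, where

$$T_{jh}=\begin{cases}-e^{i\gamma^h_{p_h}}-e^{i\gamma^h_{q_h-1}},&j=h,\\[2pt] e^{i\gamma^h_{p_j-1}}-e^{i\gamma^h_{p_j}},&j>h,\\[2pt] e^{i\gamma^h_{q_j}}-e^{i\gamma^h_{q_j-1}},&j<h.\end{cases}$$

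For fixed h, these M expressions use disjoint pairs of links. Every complex number of modulus at most 2 is a sum, and also a difference, of two numbers of modulus 1. So fix $B>\max|A_{jh}|$ and choose target angles $\hat\gamma_a^h$ for which $BT_{jh}=A_{jh}$ for all j and h.

By (2), $\gamma^h_{b-1}-\gamma^h_b=2\beta^h_b$. By genericity, the detunings $\Omega_{p_h}-\Omega_b$ of the chords passing over cluster b are nonzero and have distinct absolute values. Apply Lemma 3 to each cluster, with a common m. This makes every $2\beta_b^h$ as close as we wish to $\hat\gamma^h_{b-1}-\hat\gamma^h_b$ modulo 2π. Then $\gamma_a^h$ is as close as we wish to $\hat\gamma_a^h+b_h$, for some constants $b_h$.

The amplitude $C_h$ involves $\kappa_{p_j}$ exactly when j≥h. Set the other link weights $\kappa_a$ to 1, and choose $\kappa_{p_M},\dots,\kappa_{p_1}$ in turn so that every $C_h=mB$.

Now apply Lemma 2 with $x_h=Y_h+b_h$ and $\psi=(\vartheta_a)_{a\notin\{q_h\}}$. Place the constant $\delta_h$ of (3) on cluster $q_h$, and zero on the other clusters. The x-component of R is arbitrarily $C^1$-close to (3).

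*Step 3: uniform paths contain every weighted path.* Let the target have weights $k_j>0$. Apply Lemma 2 with m=1 and all $\kappa_a=1$. Represent the target's vertices by positions 1,4,7,…, with $\Omega_a=0$ there and $\delta_a$ equal to the target frequencies. Give the two vertices in the j-th gap the values $\Omega=s_j$ and $\Omega=-1/(4k_js_j)$.

For almost every choice of the $s_j$, this Ω is generic and ℓ=3. Since G(ν)=1/(iν), the two factors G in the j-th gap have product $4k_j$. So (2) equals $k_j\sin(\vartheta_q-\vartheta_p)$ on both the first and the last link of that chord. With x the phases at positions 1,4,7,…, the x-component of R is exactly the target.

All edges of this path have weight ε. Rescaling time and frequencies turns ε into any prescribed K. The length n of the path depends only on X and η.

*Step 4: the model on Γ contains the model on any induced subgraph Γ′.* Take K=1. Put $w_i=0$ on Γ′, and choose distinct nonzero $w_j$ off Γ′. Keep the given frequencies on Γ′, and set $\omega_j=\Lambda w_j$ elsewhere. For large Λ,

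$$\tilde\theta_i=\theta_i+\sum_{j\sim i,\ w_j\ne w_i}\frac{\cos(\theta_j-\theta_i)}{\Lambda(w_j-w_i)}$$

is a change of coordinates. Differentiating it cancels every coupling term with $w_j\ne w_i$, up to O(1/Λ) in $C^1$. What remains is the model on Γ′ times a linear flow. This is O(1/Λ)-containment with c=1.

The four steps give one frequency vector, and the persistence of containment gives an open set. ∎

**Proof of Theorem 2:** Call a field *(k,b)-expanding* on a compact, strictly trapping region if there is a smooth field Q of quadratic forms on it with two properties. First, Q is positive definite on a k-dimensional subspace of each tangent space. Second, $\dot Q-bQ$ is positive definite, where the dot denotes the derivative along the linearized flow and b>0.

Then $Q(D\varphi^tv)\ge e^{bt}Q(v)$, so vectors in that subspace grow at least like $e^{bt/2}$. The property is $C^1$-open. By adding forms, a product of k copies of a (1,b)-expanding field is (k,b)-expanding.

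The property also passes through containment. Suppose X is (k,b)-expanding on U, and F η-contains X. For $Q_F=Q(v)-|u|^2$, conditions (b) and (c) give

$$c^{-1}\dot Q_F-bQ_F\ge(\dot Q-bQ)(v)+b|u|^2-O(\eta)(|v|^2+|u|^2).$$

So for small η, F is (k,cb)-expanding on U×Z.

For X we use the suspension of the cat map $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, whose eigenvalues are $e^{\pm\lambda}$ with $\lambda=\log\frac{3+\sqrt5}{2}$. Let $(a_+,a_-)$ be eigencoordinates on $\mathbb R^2$. Let Σ be the quotient of $\mathbb R^2\times\mathbb R$ by the integer translations of $\mathbb R^2$ and the map

$$(a_+,a_-,s)\mapsto(e^{\lambda}a_+,\,e^{-\lambda}a_-,\,s-1).$$

The forms $\alpha_\pm=e^{\pm\lambda s}da_\pm$ and ds descend to a coframe on Σ, which we declare orthonormal.

Embed Σ in $\mathbb R^7$. Its normal bundle is stably trivial and has rank 4>3, so it is trivial. A tubular neighbourhood is thus D≅Σ×B⁴. With w the coordinate on the ball B⁴, put

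$$X_0=(\partial_s,-w),\qquad Q=\alpha_+^2-\alpha_-^2-ds^2-|dw|^2.$$

Then

$$\dot Q-\lambda Q=\lambda\alpha_+^2+3\lambda\alpha_-^2+\lambda\,ds^2+(2+\lambda)|dw|^2>0 .$$

Fix a small η. Theorem 1 gives an n-vertex path with K=1 and frequencies ω* whose field $F_*$ η-contains $X_0$. Call its region $U_*$ and its time constant c. Then $F_*$ is (1,cλ)-expanding on $U_*$.

It remains to place many such paths in Γ. A ball of radius R has at most $(\Delta+1)^R$ vertices. So if $N>(\Delta+1)^n$, every vertex starts a shortest path on n vertices, and such a path is induced. Choose a maximal set of starting vertices at mutual distances greater than 2n. It has at least $N/(\Delta+1)^{2n}$ elements.

Call the resulting paths *blocks*. Each block and its neighbours lie in the ball of radius n about its starting vertex, and these balls are disjoint. If there are k blocks, the model on their union with frequencies ω* is the product of k copies of $F_*$. By Step 4, the model on Γ is (k,cλ)-expanding for suitable frequencies, and hence for an open set of them. Restoring K multiplies the rate by K. ∎

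**Proof of Theorem 3:** For the upper bound, the Jacobian of (1) is

$$-K\sum_{\{i,j\}}\cos(\theta_j-\theta_i)\,(e_i-e_j)(e_i-e_j)^{T},$$

summed over the edges. Its trace norm is at most ΔKN, so volumes of every dimension grow at a rate at most ΔKN. By Ruelle's inequality [16], the entropy of an invariant measure is at most the integral of the sum of its positive exponents. The variational principle then gives $h_{\rm top}\le\Delta KN$.

*Good blocks.* Rescale so that K=1. The frequencies are then $\mathcal N(0,\rho^{-2})$. Use the blocks above. Call a block *good* if its frequencies are within $\varepsilon_1$ of ω* and every outside neighbour j has $\omega_j\in(\Lambda,\Lambda+1)$. On a good block put

$$\tilde\theta_i=\theta_i+\sum_{j\sim i,\ j\notin\text{block}}\omega_j^{-1}\cos(\theta_j-\theta_i).$$

For large Λ this is a change of coordinates on $\mathbb T^N$. Since $|\dot\theta_j-\dot\theta_i-\omega_j|\le2\Delta+|\omega_i|$, the block satisfies

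$$\dot{\tilde\theta}=F_*(\tilde\theta)+O(\varepsilon_1+1/\Lambda),$$

whatever the rest of the network does.

Take η, $\varepsilon_1$ and 1/Λ small, depending only on Δ. Then a good block that starts in $U_*$ stays there. In the time τ=ct, the velocity of its projection to Σ is within λ/4 of $\partial_s$.

Lift this projection to $\mathbb R^2\times\mathbb R$, starting at s=0. Then s(τ)≥τ/2 and $|da_+/d\tau|\le(\lambda/4)e^{-\lambda\tau/2}$. So $a_+$ changes by at most 1/2 over all positive time.

*Counting orbits.* Suppose k≥1 blocks are good. For $y\in[-1,1]^k$, start block j in $U_*$ above the point $(a_+,a_-,s)=(y_j,0,0)$, keeping all other coordinates fixed. Let $A_T(y)$ be the vector of the k values of $a_+$ at τ=T.

The map $A_T$ is continuous and within 1/2 of the identity in the maximum norm. By Brouwer's theorem its image contains $[-\frac12,\frac12]^k$. Choose one preimage of each point of a grid of spacing $e^{-\lambda T/2}$ in this cube. This gives at least $e^{k\lambda T/2}$ initial conditions.

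Fix $d_0>0$ such that $2d_0$ is less than the injectivity radius of Σ and $d_0e^{\lambda d_0}<1$. A fraction of the chosen points, bounded below independently of T, lies in one cube of side $d_0$. By uniform continuity there is $d_1>0$ such that $d_1$-close states have $d_0$-close projections in every good block.

Suppose two orbits from that cube stay $d_1$-close up to τ=T. Their lifts start $d_0$-close, and by continuity and the choice of $d_0$ they remain so. At τ=T we have s≥T/2, so in each block their values of $a_+$ differ by at most

$$d_0e^{\lambda d_0}e^{-\lambda T/2}<e^{-\lambda T/2}.$$

They therefore correspond to the same grid point and are the same orbit. Distinct orbits from the cube are thus $d_1$-separated. After restoring K, this gives $h_{\rm top}\ge kc\lambda K/2$.

*Probability.* Goodness confines at most n(Δ+1) frequencies to fixed bounded intervals. Its probability is therefore at least

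$$p_0=c'\min(\rho,1)^{n(\Delta+1)}e^{-C'\rho^2},$$

with c′ and C′ depending only on Δ. Different blocks involve disjoint sets of frequencies, so they are good independently.

There are at least $N'=N/(\Delta+1)^{2n}$ blocks. By Chernoff's bound, at least $p_0N'/2$ of them are good with probability at least $1-e^{-p_0N'/8}$. Taking C large enough completes the proof. ∎
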